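\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\mathrm{G}}
\newcommand{\CP}{\mathbb{CP}^{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hRW}{h_{\mathrm{RW}}}
\newcommand{\hF}{h_{\mathrm{F}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A short proof of the dimension formula on $\CP$]{A short proof of the dimension formula for Furstenberg measures on $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

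\begin{abstract}
Consider a finitely supported probability measure on $\mathrm{SL}(2,\C)$ whose support generates a strongly irreducible and proximal semigroup, preserves no generalized circle, and is weakly Diophantine. Rapaport and Ren proved that its Furstenberg measure $\mu$ on $\CP$ has dimension $\min\{2,\hRW/(2\chi)\}$, with $\hRW$ the random walk entropy and $\chi$ the Lyapunov exponent. We give a short proof of their theorem.

The proof uses no inverse theorem for entropy and no projections of $\mu$. We show that, when $\dim\mu<2$, the position of the random walk can be almost recovered from its values at a bounded number of independent $\mu$-random points, and that these values together carry hardly more information than one of them.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Setup and background}\label{subsec:setup}

The group $\G:=\mathrm{SL}(2,\C)$ acts on the space $\CP$ of complex lines in $\C^{2}$. In the coordinate $(z_{1},z_{2})\C\mapsto z_{1}/z_{2}$, this is the action of M\"obius transformations on the Riemann sphere. Rapaport and Ren \cite{RR} determined the dimension of the stationary measures of this action under a weak separation hypothesis. Our aim is to give a much shorter proof of their result.

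Distances in $\CP$ are measured by
\[
d(z\C,w\C):=\frac{|z_{1}w_{2}-z_{2}w_{1}|}{\Vert z\Vert\,\Vert w\Vert},
\]
and distances in $\G$ by a left-invariant Riemannian distance, also denoted by $d$. A generalized circle is a M\"obius image of $\R\cup\{\infty\}$.

Fix a finite family $\mathcal{G}=\{g_{i}\}_{i\in\Lambda}\subset\G$ and a probability vector $(p_{i})_{i\in\Lambda}$ with positive entries. The semigroup $\mathrm{S}_{\mathcal{G}}$ generated by $\mathcal{G}$ is called strongly irreducible if it has no finite orbit in $\CP$, and proximal if it is unbounded. We assume both properties throughout. Let $a_{1},a_{2},\dots$ be independent with law $\sum_{i}p_{i}\delta_{g_{i}}$, and put $\gamma_{n}:=a_{1}\cdots a_{n}$. The random walk entropy and the Lyapunov exponent are
\[
\hRW:=\lim_{n\to\infty}\frac{1}{n}H(\gamma_{n})
\quad\text{and}\quad
\chi:=\lim_{n\to\infty}\frac{1}{n}\log\Vert\gamma_{n}\Vert_{\op},
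\]
where $H$ is Shannon entropy and the second limit is an almost sure constant. It is classical that $\chi>0$, that exactly one Borel probability measure $\mu$ on $\CP$ satisfies $\mu=\sum_{i}p_{i}\cdot g_{i}\mu$, and that $\mu$ has no atoms \cite[Lemma 4.6, Proposition 4.7 and Corollary 4.32]{BQ}. This $\mu$ is the Furstenberg measure. By Ledrappier and Lessa \cite{LL} (see also \cite[Theorem 1]{Mu}) it is exact dimensional: as $r\downarrow0$, the ratio $\log\mu(B(x,r))/\log r$ tends for $\mu$-a.e.\ $x$ to a constant $\dim\mu\in[0,2]$.

\begin{defn}[\cite{RR}]\label{def:dioph}
The family $\mathcal{G}$ is weakly Diophantine if there is $c>0$ such that, for infinitely many $n$, any two distinct matrices of the form $g_{i_{1}}\cdots g_{i_{n}}$ are at distance at least $c^{n}$.
\end{defn}

\subsection{The main result}

We prove the main theorem of \cite{RR}, with its hypotheses unchanged.

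\begin{thm}[Rapaport--Ren]\label{thm:main}
Let $\mathcal{G}$ be weakly Diophantine, let $\mathrm{S}_{\mathcal{G}}$ be strongly irreducible and proximal, and assume that no generalized circle is preserved by all the $g_{i}$. Then
\[
\dim\mu=\min\left\{2,\frac{\hRW}{2\chi}\right\}.
\]
\end{thm}

Apart from the facts recalled above, which underlie the statement, we quote only textbook information theory and the fact that exact dimension agrees with entropy dimension. The hypothesis on circles enters only through Lemma \ref{lem:irred}, and the Diophantine hypothesis only in Section \ref{sec:main}.

\subsection{Additional related results}

For discrete groups the formula is due to Ledrappier \cite{Le}. Hochman \cite{Ho1} proved its analogue for exponentially separated self-similar measures on $\R$ by means of an inverse theorem for the entropy of convolutions, and Hochman and Solomyak \cite{HS} carried this method over to $\mathrm{SL}(2,\R)$.

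The proof in \cite{RR} rests on Hochman's inverse theorem in $\R^{d}$ \cite{Ho2}. To apply it, Rapaport and Ren show that $\mu$ has uniform entropy dimension and that most of its components are not saturated in any direction. The latter is the hardest step, and goes through the ergodic theory of a measurable direction cocycle. Linearization then gives an entropy increase theorem, which is combined with a Ledrappier--Young formula as in \cite{HR}. Feng and Rapaport \cite{FR} have extended this approach to holomorphic iterated function systems. None of these steps is needed below.

For self-similar measures, Kittle and Kogler \cite{KK1} replaced the inverse theorem by a variance summation method. More recently, the separation hypothesis was removed for self-similar measures on the line \cite{KK2,OA}, using an entropy inequality that relies on the commutativity of addition. We do not use these methods, and we do not remove the Diophantine hypothesis. The paper \cite{KK2} also mentions a supplementary note with a short proof of Hochman's theorem on the line; we have not seen that note.

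\subsection{About the proof}\label{subsec:about}

From now on we also assume that no generalized circle is preserved by all the $g_{i}$. Let $Y,Y_{1},Y_{2},\dots$ be independent points with law $\mu$, independent of the random walk. We regard $\gamma_{n}$ as an unknown parameter, and ask how much is revealed about it by the sample $\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k}$ from the measure $\gamma_{n}\mu$. Theorem \ref{thm:main} comes from comparing two answers. The first is an upper bound, in which $I$ denotes mutual information.

\begin{prop}\label{prop:info}
For every fixed $k\ge1$, as $n\to\infty$,
\[
I(\gamma_{n};\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k})\le2\chi n\dim\mu+o(n).
\]
\end{prop}

The reason is that the sample points nearly coincide at scale $e^{-2\chi n}$, and their common location at that scale accounts for almost all that each of them says about $\gamma_{n}$. The second answer is that a large enough sample almost determines $\gamma_{n}$ to any exponential precision. Here $[g]_{r}$ denotes $g$ rounded to an $r$-net of $\G$ (see Section \ref{subsec:metric}).

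\begin{thm}\label{thm:recovery}
Assume $\dim\mu<2$. For all $M,\epsilon>0$ there is $k\ge1$ such that, for all large $n$,
\[
H\left([\gamma_{n}]_{e^{-Mn}}\mid\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k}\right)\le\epsilon n.
\]
\end{thm}

We recover $\gamma_{n}$ one block of scales at a time, by the law of large numbers, reusing the same sample for every block. For this, nearby translates of $\mu$ must be uniformly distinguishable. Call $f:\CP\to[-1,1]$ an \emph{$r$-test function} if it is $r^{-1}$-Lipschitz, and for a finite signed measure $\xi$ on $\CP$ set
\[
\Vert\xi\Vert_{r}:=\sup\left\{\int f\,d\xi\::\:f\text{ is an }r\text{-test function}\right\}.
\]

\begin{prop}\label{prop:sep}
Assume $\dim\mu<2$. There are $\tau>0$ and $0<r_{*}<1/2$ such that
\[
\Vert g\mu-h\mu\Vert_{d(g,h)}>\tau\quad\text{for all distinct }g,h\in B(1_{\G},2r_{*}).
\]
\end{prop}

If this fails, then along some sequence of scales $\mu$ is almost invariant under a one-parameter subgroup. The elements of $\mathfrak{sl}(2,\C)$ that generate such subgroups form a real subspace. Since $g_{i}\mu\ll\mu$, this subspace is invariant under conjugation by the $g_{i}$, and so it is the whole Lie algebra. That forces $\dim\mu=2$. Recording directions in the Lie algebra, instead of in the tangent planes of $\CP$, is what makes the direction cocycle of \cite{RR} unnecessary.

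Several ideas are borrowed. Using exponential separation to confine the entropy of $\gamma_{n}$ to $O(n)$ scales is Hochman's idea \cite{Ho1}, and our invariant subspace is analogous to the invariant subspaces of saturation in \cite{Ho2}. Iterating a small almost symmetry to obtain a one-parameter group is a familiar device from measure rigidity. Evaluation at three points is used in \cite{HS,RR} to pass from the group to the projective line. The formula for $\dim\mu$ in Lemma \ref{lem:window} is Ledrappier's \cite{Le}. Showing that a boundary point and some inexpensive extra information pin down the walk is the usual way to apply Kaimanovich's entropy criterion \cite{Ka}; see for instance \cite{CFFT}. Finally, the estimator in Lemma \ref{lem:step} is a minimum distance estimator on a net, in the tradition of Le Cam \cite{LC}, Birg\'e \cite{Bi} and Yatracos \cite{Ya}. What seems to be new is the use of repeated samples in place of an entropy increase theorem, together with Proposition \ref{prop:sep}.

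\subsubsection*{Structure of the paper}
Section \ref{sec:prelim} collects notation and elementary facts. Sections \ref{sec:info}, \ref{sec:sep} and \ref{sec:recovery} prove Proposition \ref{prop:info}, Proposition \ref{prop:sep} and Theorem \ref{thm:recovery}, respectively. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Logarithms are natural (the ratio $\hRW/\chi$ does not depend on the base), $\log^{+}:=\max\{\log,0\}$, and balls are closed. Implicit constants may depend on $\mathcal{G}$, $(p_{i})$ and the metric of $\G$; any further dependence is shown by subscripts. We write $\fg:=\mathfrak{sl}(2,\C)$ and give it the Hilbert--Schmidt norm $|\cdot|$.

\subsection{Metric preliminaries}\label{subsec:metric}

The space $\CP$ has diameter $1$, and $\mathrm{SU}(2)$ acts on it transitively by isometries. For $g\in\G$ and $x=z\C$, put $|g'(x)|:=\Vert z\Vert^{2}/\Vert gz\Vert^{2}$. Since $\det g=1$,
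\begin{equation}\label{eq:distortion}
d(gx,gy)=|g'(x)|^{1/2}|g'(y)|^{1/2}d(x,y).
\end{equation}
In particular, $g$ acts as a $\Vert g\Vert_{\op}^{2}$-Lipschitz map.

In each of the spaces $\CP$ and $\G$, and for each $0<r\le1$, fix a maximal $r$-separated set $\mathcal{N}_{r}$ and a Borel map $x\mapsto[x]_{r}\in\mathcal{N}_{r}$ with $d(x,[x]_{r})\le r$. Comparing volumes, we get for $r\le R\le R_{0}$ that
\begin{equation}\label{eq:count}
\#\left(\mathcal{N}_{r}\cap B(x,R)\right)=
\begin{cases}
O\left((R/r)^{2}\right) & \text{in }\CP,\\
O_{R_{0}}\left((R/r)^{6}\right) & \text{in }\G.
\end{cases}
\end{equation}

The norms $\Vert\cdot\Vert_{r}$ are dominated by the total variation norm, and they satisfy
\begin{align}
\Vert\xi\Vert_{r}&\le\max\{1,R/r\}\Vert\xi\Vert_{R} &&\text{for }r,R>0,\label{eq:rescale}\\
\Vert g\xi\Vert_{r}&\le\Vert g\Vert_{\op}^{2}\Vert\xi\Vert_{r} &&\text{for }g\in\G,\label{eq:push}\\
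\Vert g\mu-h\mu\Vert_{r}&=O\left(d(g,h)/r\right) &&\text{for }g,h\in B(1_{\G},1).\label{eq:close}
\end{align}
The first two follow from the definition. The third holds because $d(gx,hx)=O(d(g,h))$ on the compact set $B(1_{\G},1)$, uniformly in $x$.

\subsection{Entropy}

We use the chain rule, the data processing inequality, and the lower semicontinuity of mutual information under weak convergence of the joint law; see \cite{PW}. Recall that $I(Z;W)=H(Z)-H(Z\mid W)$ when $Z$ takes finitely many values.

We also need the list form of Fano's inequality. Suppose that, given $W$, the variable $Z$ has at most $N$ possible values. Suppose also that, with probability at least $1-\eta$, it lies in a set that is determined by $W$ and has at most $L\ge1$ elements. Conditioning on whether this event occurs gives
\begin{equation}\label{eq:fano}
H(Z\mid W)\le\log2+\log L+\eta\log N.
\end{equation}

Set $H(\mu;r):=H([Y]_{r})$. By \eqref{eq:count}, this is within $O(1)$ of the infimum of the entropies of $\mu$ over partitions into sets of diameter at most $2r$. Since the dimension of an exact dimensional measure equals its entropy dimension \cite[Theorem 4.4]{Yo},
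\begin{equation}\label{eq:young}
\lim_{r\downarrow0}\frac{H(\mu;r)}{\log(1/r)}=\dim\mu.
\end{equation}

\begin{lem}\label{lem:guess}
For random points $X,X'$ of $\CP$ and $0<r\le1$,
\[
H([X]_{r}\mid X')=O\left(1+\E\log^{+}\frac{d(X,X')}{r}\right).
\]
\end{lem}

\begin{proof}
Let $J:=\lceil\log^{+}(d(X,X')/r)\rceil$. Gibbs' inequality, applied with the distribution $(2^{-j-1})_{j\ge0}$, gives $H(J)\le(1+\E J)\log2$. Given $X'$ and $J$, the point $[X]_{r}$ lies in $B(X',2e^{J}r)$, so by \eqref{eq:count} it has $O(e^{2J})$ possible values. Hence $H([X]_{r}\mid X')\le H(J)+2\E J+O(1)$.
\end{proof}

\subsection{The rate of contraction}

Set
\[
\rho_{n}:=e^{-2\chi n}\quad\text{and}\quad\kappa_{n}:=1+\E\left|\log\frac{|\gamma_{n}'(Y)|}{\rho_{n}}\right|.
\]

\begin{lem}\label{lem:kappa}
We have $\kappa_{n}=o(n)$.
\end{lem}

\begin{proof}
By the singular value decomposition, each $g\in\G$ has a point $x_{g}\in\CP$ with
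\[
\Vert g\Vert_{\op}\,d(x,x_{g})\le|g'(x)|^{-1/2}\le\Vert g\Vert_{\op}\quad\text{for all }x\in\CP.
\]
As $\mu$ has no atoms, $\sup_{x}\mu(B(x,\eta))\to0$ as $\eta\downarrow0$. Since $Y$ is independent of $\gamma_{n}$, it follows that $\frac{1}{n}\log|\gamma_{n}'(Y)|\to-2\chi$ in probability. These variables are uniformly bounded, so they also converge in $L^{1}$.
\end{proof}

\subsection{Irreducibility of the adjoint action}

The next lemma is a standard consequence of Zariski density. We derive it directly from our hypotheses.

\begin{lem}\label{lem:irred}
Let $\fh$ be a real subspace of $\fg$ with $g_{i}^{-1}\fh g_{i}\subset\fh$ for all $i\in\Lambda$. Then $\fh=\{0\}$ or $\fh=\fg$.
\end{lem}

\begin{proof}
Call a subspace invariant if it is preserved under conjugation by the group $\Gamma$ generated by $\mathcal{G}$. By finite dimensionality, $\fh$ is invariant. The complex bilinear form $Q(v,w):=\operatorname{tr}(vw)$ on $\fg$ is nondegenerate and preserved by conjugation. There is no invariant complex line $\C v$, since $\Gamma$ would permute the one or two eigenlines of $v$. Taking $Q$-orthogonal complements, there is no invariant complex plane either.

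Suppose that $\fh\ne\{0\},\fg$. The complex subspaces $\fh\cap\ii\fh$ and $\fh+\ii\fh$ are invariant, so $\fg=\fh\oplus\ii\fh$ and $\dim_{\R}\fh=3$. This applies to every nonzero proper invariant real subspace, so $\fh$ contains no smaller one.

In a fixed basis of $\fh$, the $3\times3$ determinant of the real form $\operatorname{Im}(e^{\ii t}Q)$ takes opposite values at $t=0$ and $t=\pi$. It therefore vanishes for some $t$. For this $t$ the radical of the form is nonzero and invariant, and hence equals $\fh$. Replacing $\fh$ by $e^{\ii t/2}\fh$, we may thus assume that $Q$ is real on $\fh$. It is nondegenerate there, because $\fh$ spans $\fg$ over $\C$.

If $Q$ is definite on $\fh$, then $\Gamma$ acts on $\fh$, and so on $\fg$, by uniformly bounded operators. Conjugation by $g$ has norm $\Vert g\Vert_{\op}^{2}$, so this contradicts proximality.

Otherwise, after replacing $\fh$ by $\ii\fh$ if necessary, $Q$ has signature $(2,1)$ on $\fh$. Choose a basis $u,v,w$ of $\fh$ with
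\[
Q(v,v)=Q(w,w)=Q(u,v)=Q(u,w)=0,\quad Q(v,w)=1,\quad Q(u,u)=2.
\]
The matrices $v$ and $w$ are nilpotent and not proportional, so their kernels differ. In a suitable basis of $\C^{2}$ we then have
$v=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$w=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$,
which forces $u=\pm\operatorname{diag}(1,-1)$. Thus $\fh$ is conjugate to $\mathfrak{sl}(2,\R)$, and the kernels of its nonzero nilpotent elements form a generalized circle. This circle is preserved by $\Gamma$, a contradiction.
\end{proof}

\section{The information carried by a sample}\label{sec:info}

This section proves Proposition \ref{prop:info}. We treat a single sample point first, and obtain along the way an entropy estimate that is used again in Section \ref{sec:sep}.

\subsection{One sample point}

The Furstenberg entropy is $\hF:=I(a_{1};a_{1}Y)$. We recall why it is additive (cf.\ \cite{KV}). The conditional law of $\gamma_{n}Y$ given $a_{1},\dots,a_{n}$ depends only on $\gamma_{n}$, and $a_{j+1}\cdots a_{n}Y$ has law $\mu$ and is independent of $a_{1},\dots,a_{j}$. Hence
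\begin{equation}\label{eq:additive}
I(\gamma_{n};\gamma_{n}Y)=\sum_{j=1}^{n}I(a_{j};\gamma_{n}Y\mid a_{1},\dots,a_{j-1})=\sum_{j=1}^{n}I(a_{j};a_{j}\cdots a_{n}Y)=n\hF.
\end{equation}
The left side is at most $H(\gamma_{n})$, so
\begin{equation}\label{eq:upper}
\hF\le\hRW.
\end{equation}

\begin{lem}\label{lem:window}
For every $n\ge1$ and $0<r<r(n)$,
\begin{equation}\label{eq:window}
H(\mu;\rho_{n}r)-H(\mu;r)=n\hF+O(\kappa_{n}).
\end{equation}
Consequently, $\hF=2\chi\dim\mu$.
\end{lem}

\begin{proof}
Fix $n$, and write $\gamma:=\gamma_{n}$, $\rho:=\rho_{n}$ and $X:=\gamma Y$. Then $X$ has law $\mu$. By data processing, lower semicontinuity and \eqref{eq:additive},
\[
H(\mu;\rho r)-H([X]_{\rho r}\mid\gamma)=I(\gamma;[X]_{\rho r})\longrightarrow I(\gamma;X)=n\hF\quad\text{as }r\downarrow0.
\]
Since $H(\mu;r)=H([Y]_{r}\mid\gamma)$, the chain rule gives
\[
\left|H([X]_{\rho r}\mid\gamma)-H(\mu;r)\right|\le H\left([X]_{\rho r}\mid\gamma[Y]_{r}\right)+H\left([Y]_{r}\mid\gamma^{-1}[X]_{\rho r}\right).
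\]
As $\gamma$ takes finitely many values, \eqref{eq:distortion} shows that for all small $r$,
\[
d(X,\gamma[Y]_{r})\le2|\gamma'(Y)|r\quad\text{and}\quad d(Y,\gamma^{-1}[X]_{\rho r})\le2|\gamma'(Y)|^{-1}\rho r.
\]
By Lemma \ref{lem:guess}, both conditional entropies on the right are $O(\kappa_{n})$. This proves \eqref{eq:window}.

Now average \eqref{eq:window} over $r=\rho^{l}$ for $l_{0}\le l<l_{1}$, where $l_{0}$ is large, and let $l_{1}\to\infty$. The sum telescopes, and \eqref{eq:young} yields $2\chi n\dim\mu=n\hF+O(\kappa_{n})$. Dividing by $n$ and using Lemma \ref{lem:kappa} gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop:info}}

\begin{proof}
Write $X_{j}:=\gamma_{n}Y_{j}$, and let $j\ge2$. By \eqref{eq:distortion},
\[
d(X_{1},X_{j})\le|\gamma_{n}'(Y_{1})|^{1/2}|\gamma_{n}'(Y_{j})|^{1/2},
\]
so Lemma \ref{lem:guess} gives $H([X_{j}]_{\rho_{n}}\mid X_{1})=O(\kappa_{n})$. Together with \eqref{eq:young} and Lemmas \ref{lem:kappa} and \ref{lem:window}, this implies
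\[
I(X_{1};X_{j})\ge I(X_{1};[X_{j}]_{\rho_{n}})=H(\mu;\rho_{n})-O(\kappa_{n})=n\hF-o(n).
\]
The $X_{j}$ are conditionally independent given $\gamma_{n}$. Therefore, by the chain rule and \eqref{eq:additive},
\begin{align*}
I(\gamma_{n};X_{j}\mid X_{1},\dots,X_{j-1})&=I(\gamma_{n};X_{j})-I(X_{1},\dots,X_{j-1};X_{j})\\
&\le n\hF-I(X_{1};X_{j})\le o(n).
\end{align*}
Summing over $2\le j\le k$ and adding $I(\gamma_{n};X_{1})=n\hF=2\chi n\dim\mu$ proves the proposition.
\end{proof}

\section{Distinguishing nearby translates of $\mu$}\label{sec:sep}

This section proves Proposition \ref{prop:sep}. For a sequence $\mathbf{r}=(r_{j})_{j\ge1}$ of positive numbers tending to $0$, define
\[
\fh(\mathbf{r}):=\left\{w\in\fg\::\:\lim_{j\to\infty}\Vert\exp(tr_{j}w)\mu-\mu\Vert_{r_{j}}=0\text{ for every }t\in\R\right\}.
\]
Section \ref{subsec:dichotomy} shows that this set is $\{0\}$ or $\fg$, and Section \ref{subsec:notall} excludes the second case when $\dim\mu<2$. The proposition then follows by compactness.

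\subsection{The directions of almost invariance}\label{subsec:dichotomy}

\begin{lem}\label{lem:dichotomy}
For every $\mathbf{r}$, either $\fh(\mathbf{r})=\{0\}$ or $\fh(\mathbf{r})=\fg$.
\end{lem}

\begin{proof}
The set $\fh:=\fh(\mathbf{r})$ contains $0$ and is closed under real scalar multiplication. For $v,w\in\fg$, the distance between $\exp(tr_{j}(v+w))$ and $\exp(tr_{j}v)\exp(tr_{j}w)$ is $o(r_{j})$. By \eqref{eq:push}, \eqref{eq:close} and the identity $gh\mu-\mu=g(h\mu-\mu)+(g\mu-\mu)$, it follows that $\fh$ is closed under addition.

Let $w\in\fh$ and $t\in\R$, and put $u_{j}:=\exp(tr_{j}w)$. Writing $\phi\cdot\mu$ for the signed measure with density $\phi$, we claim that
\begin{equation}\label{eq:density}
\Vert u_{j}(\phi\cdot\mu)-\phi\cdot\mu\Vert_{r_{j}}\to0\quad\text{for every }\phi\in L^{1}(\mu).
\end{equation}
Lipschitz functions are dense in $L^{1}(\mu)$ and our norms are dominated by total variation, so we may take $\phi$ Lipschitz. For an $r_{j}$-test function $f$,
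\[
\int f\,d\left(u_{j}(\phi\cdot\mu)-\phi\cdot\mu\right)=\int f\phi\,d(u_{j}\mu-\mu)+\int f(u_{j}x)\left(\phi(x)-\phi(u_{j}x)\right)d\mu(x).
\]
The first term on the right is at most $(\Vert\phi\Vert_{\infty}+r_{j}\operatorname{Lip}\phi)\Vert u_{j}\mu-\mu\Vert_{r_{j}}$, and the second is at most $\Vert\phi-\phi\circ u_{j}\Vert_{\infty}$. Both bounds tend to $0$, which proves \eqref{eq:density}.

Stationarity gives $g_{i}\mu\le p_{i}^{-1}\mu$, so \eqref{eq:density} applies to the measure $g_{i}\mu$. By \eqref{eq:push},
\[
\Vert g_{i}^{-1}u_{j}g_{i}\mu-\mu\Vert_{r_{j}}\le\Vert g_{i}^{-1}\Vert_{\op}^{2}\Vert u_{j}g_{i}\mu-g_{i}\mu\Vert_{r_{j}}\to0.
\]
Thus $g_{i}^{-1}wg_{i}\in\fh$, and Lemma \ref{lem:irred} finishes the proof.
\end{proof}

\subsection{Almost invariance in all directions}\label{subsec:notall}

When $\dim\mu<2$, at every small scale a fixed portion of $\mu$ lies on a sparse set. A random small element of $\G$ moves most of this mass off the set, and this gives the following lemma.

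\begin{lem}\label{lem:notall}
If $\dim\mu<2$, then $\fh(\mathbf{r})\ne\fg$ for every $\mathbf{r}$.
\end{lem}

\begin{proof}
Fix $\dim\mu<\alpha<\beta<2$. Let $\rho:=\rho_{n}$ with $n$ large, and let $0<r<\rho$ be small in terms of $n$. The implicit constants below depend on neither $n$ nor $r$. Lemma \ref{lem:guess} gives $H([Y]_{r}\mid[Y]_{\rho r})=O(1)$. Hence, by Lemmas \ref{lem:window} and \ref{lem:kappa},
\begin{equation}\label{eq:condent}
H([Y]_{\rho r}\mid[Y]_{r})=H(\mu;\rho r)-H(\mu;r)+O(1)\le\alpha\log(1/\rho).
\end{equation}
For each value $y$ that $[Y]_{r}$ takes with positive probability, let
\[
A_{y}:=\left\{x\in\mathcal{N}_{\rho r}\::\:\Prob\left([Y]_{\rho r}=x\mid[Y]_{r}=y\right)\ge\rho^{\beta}\right\},
\]
and let $A:=\bigcup_{y}A_{y}$. By \eqref{eq:condent} and Markov's inequality, $[Y]_{\rho r}\in A$ with probability at least $q:=1-\alpha/\beta>0$. Let $f\ge0$ be a $\rho r$-test function that equals $1$ within distance $\rho r$ of $A$ and vanishes beyond distance $2\rho r$. Then
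\begin{equation}\label{eq:heavy}
\int f\,d\mu\ge q.
\end{equation}

Let $w$ be uniformly distributed in the unit ball of $\fg$. We claim that
\begin{equation}\label{eq:spread}
\Prob\left(\exp(rw)x\in B(x',2\rho r)\right)=O(\rho^{2})\quad\text{for all }x,x'\in\CP.
\end{equation}
The law of $w$ is invariant under conjugation by $\mathrm{SU}(2)$, so we may take $x=(0,1)\C$. In the coordinate $z_{1}/z_{2}$, which is bi-Lipschitz near $x$, the point $\exp(rw)x$ equals $rw_{12}+O(r^{2})$. As $r<\rho$, the event in \eqref{eq:spread} confines the matrix entry $w_{12}$ to a disc of radius $O(\rho)$. This entry has a bounded density on $\C$, and the claim follows.

Each $A_{y}$ has at most $\rho^{-\beta}$ points and lies in $B(y,2r)$. By \eqref{eq:count}, a ball of radius $O(r)$ therefore contains $O(\rho^{-\beta})$ points of $A$. Since $d(\exp(rw)x,x)=O(r)$, we obtain from \eqref{eq:spread} that
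\[
\E f(\exp(rw)x)=O(\rho^{2-\beta})\quad\text{for all }x\in\CP.
\]
Fix $n$ so large that this bound is at most $q/2$. Since $\rho f$ is an $r$-test function, integrating over $x$ and comparing with \eqref{eq:heavy} gives
\[
\E\Vert\mu-\exp(rw)\mu\Vert_{r}\ge\rho q/2\quad\text{for all small }r.
\]
If $\fh(\mathbf{r})=\fg$, the left side would tend to $0$ along $\mathbf{r}$, by bounded convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sep}}

\begin{proof}
We have $d(g,h)=d(h^{-1}g,1_{\G})$ and $h^{-1}g\mu-\mu=h^{-1}(g\mu-h\mu)$. By \eqref{eq:push}, it is therefore enough to bound $\Vert g\mu-\mu\Vert_{d(g,1_{\G})}$ away from $0$ for $g\ne1_{\G}$ near $1_{\G}$. Suppose that this is impossible. By \eqref{eq:rescale}, and since $\exp$ is bi-Lipschitz near $0$, there are unit vectors $v_{j}\in\fg$ and positive numbers $s_{j}\to0$ such that $u_{j}:=\exp(s_{j}v_{j})$ satisfies
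\[
\eta_{j}:=\Vert u_{j}\mu-\mu\Vert_{s_{j}}\to0.
\]
Passing to a subsequence, assume that $v_{j}\to v$, where $|v|=1$. Choose $K_{j}\ge1$ tending to infinity so slowly that $K_{j}\eta_{j}\to0$ and $r_{j}:=K_{j}s_{j}\to0$.

Let $t\in\R$ and $m_{j}:=\lfloor tK_{j}\rfloor$. Up to sign, $u_{j}^{m_{j}}\mu-\mu$ is a sum of $|m_{j}|$ terms $u_{j}^{l}(u_{j}\mu-\mu)$ with $|l|\le|m_{j}|$. For large $j$ all these powers $u_{j}^{l}$ lie in $B(1_{\G},1)$, so \eqref{eq:rescale} and \eqref{eq:push} give
\[
\Vert u_{j}^{m_{j}}\mu-\mu\Vert_{r_{j}}=O(|m_{j}|\eta_{j})\to0.
\]
Moreover $|m_{j}s_{j}v_{j}-tr_{j}v|=o(r_{j})$, so by \eqref{eq:close} we also have $\Vert\exp(tr_{j}v)\mu-\mu\Vert_{r_{j}}\to0$. Thus $v$ is a nonzero element of $\fh(\mathbf{r})$. But $\fh(\mathbf{r})=\{0\}$ by Lemmas \ref{lem:dichotomy} and \ref{lem:notall}.
\end{proof}

\section{Proof of the recovery result}\label{sec:recovery}

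This section proves Theorem \ref{thm:recovery}. We assume that $\dim\mu<2$, and take $\tau$ and $r_{*}$ from Proposition \ref{prop:sep}. Section \ref{subsec:start} locates $\gamma_{n}$ to precision $r_{*}$, and Section \ref{subsec:step} improves the precision by an arbitrary factor at a bounded cost in entropy.

\subsection{The initial scale}\label{subsec:start}

\begin{lem}\label{lem:start}
We have $H\left([\gamma_{n}]_{r_{*}}\mid\gamma_{n}Y_{1},\gamma_{n}Y_{2},\gamma_{n}Y_{3}\right)=o(n)$.
\end{lem}

\begin{proof}
Let $\eta>0$. As $\mu$ has no atoms, there is a compact set $T$ of triples of distinct points that contains $(Y_{1},Y_{2},Y_{3})$ with probability at least $1-\eta$. There is exactly one M\"obius map sending a given triple of distinct points to another, and it depends continuously on the two triples. So $\{g\in\G:gT\cap T\ne\emptyset\}$ is compact, and lies in $B(1_{\G},R)$ for some $R=R(\eta)$.

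Put $W:=(\gamma_{n}Y_{1},\gamma_{n}Y_{2},\gamma_{n}Y_{3})$. By left invariance, the set $\{g\in\G:g^{-1}W\in T\}$ has diameter at most $R$. It contains $\gamma_{n}$ with probability at least $1-\eta$, and by \eqref{eq:count} its image under $g\mapsto[g]_{r_{*}}$ has $O_{\eta}(1)$ elements. Since $\gamma_{n}$ takes at most $|\Lambda|^{n}$ values, \eqref{eq:fano} bounds the entropy in question by $O_{\eta}(1)+\eta n\log|\Lambda|$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Passing to a finer scale}\label{subsec:step}

The point of the next lemma is that $C$ does not depend on $\rho$.

\begin{lem}\label{lem:step}
There is $C>0$ such that for all $0<\rho<1$, $k\ge k(\rho)$, $n\ge1$ and $0<r\le r_{*}$,
\[
H\left([\gamma_{n}]_{\rho r}\mid[\gamma_{n}]_{r},\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k}\right)\le C.
\]
\end{lem}

\begin{proof}
Put $s:=\rho r$. It is enough to prove the bound conditionally on each event $\{[\gamma_{n}]_{r}=a\}$ of positive probability. Under this conditioning the $Y_{j}$ are still independent with law $\mu$, and independent of $\gamma_{n}$. Set
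\[
g:=a^{-1}\gamma_{n},\qquad b_{0}:=a^{-1}[\gamma_{n}]_{s},\qquad F:=a^{-1}\mathcal{N}_{s}\cap B(1_{\G},2r).
\]
Then $d(g,1_{\G})\le r$, $d(g,b_{0})\le s$ and $b_{0}\in F$. By \eqref{eq:count}, $|F|\le N$ for some $N=N(\rho)$. The sample determines the empirical measure $\xi:=\frac{1}{k}\sum_{j=1}^{k}\delta_{gY_{j}}$, and we shall use $\xi$ to make a short list of candidates for $b_{0}$.

By \eqref{eq:close} there is a constant $K\ge1$, independent of $\rho$, $r$, $n$ and $a$, with
\begin{equation}\label{eq:bias}
\Vert g\mu-b_{0}\mu\Vert_{Ks}\le\tau/4.
\end{equation}
For each pair $b,b'\in F$ with $d(b,b')\ge Ks$, Proposition \ref{prop:sep} provides a $Ks$-test function $f$ with $\int f\,d(b\mu-b'\mu)>\tau$. Choose one for each pair, and let $\mathcal{F}$ be the resulting nonrandom family of at most $N^{2}$ functions. Our list is
\[
\mathcal{L}:=\left\{b\in F\::\:\left|\int f\,d(\xi-b\mu)\right|\le\tau/2\text{ for all }f\in\mathcal{F}\right\}.
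\]
By the choice of $\mathcal{F}$, any two elements of $\mathcal{L}$ are at distance less than $Ks$. They are also at distance at most $4r\le2$, so \eqref{eq:count} gives $|\mathcal{L}|=O(K^{6})=O(1)$.

Given $\gamma_{n}$, the points $gY_{j}$ are independent with law $g\mu$. By Chebyshev's inequality, outside an event of probability at most $16N^{2}/(\tau^{2}k)$,
\[
\left|\int f\,d(\xi-g\mu)\right|\le\tau/4\quad\text{for all }f\in\mathcal{F}.
\]
When this holds, \eqref{eq:bias} shows that $b_{0}\in\mathcal{L}$. By \eqref{eq:fano}, the entropy of $b_{0}$ given the sample is thus at most
\[
O(1)+\frac{16N^{2}\log N}{\tau^{2}k}.
\]
The last term is at most $1$ once $k$ is large in terms of $\rho$. Since $[\gamma_{n}]_{s}=ab_{0}$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:recovery}}

\begin{proof}
Let $C$ be as in Lemma \ref{lem:step}. Choose $0<\rho<1$ with $CM/\log(1/\rho)<\epsilon$, and fix $k\ge\max\{3,k(\rho)\}$. Put
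\[
W:=(\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k}),\qquad Z_{l}:=[\gamma_{n}]_{\rho^{l}r_{*}},\qquad m:=\left\lceil\frac{Mn}{\log(1/\rho)}\right\rceil.
\]
Since $\rho^{m}r_{*}\le e^{-Mn}$, it follows from \eqref{eq:count} that $[\gamma_{n}]_{e^{-Mn}}$ has $O(1)$ possible values given $Z_{m}$. By the chain rule and Lemmas \ref{lem:start} and \ref{lem:step},
\[
H\left([\gamma_{n}]_{e^{-Mn}}\mid W\right)\le H(Z_{0}\mid W)+\sum_{l=0}^{m-1}H(Z_{l+1}\mid Z_{l},W)+O(1)\le Cm+o(n).
\]
By the choice of $\rho$, this is at most $\epsilon n$ for large $n$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to compare Proposition \ref{prop:info} with Theorem \ref{thm:recovery}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:window} and \eqref{eq:upper} we have $2\chi\dim\mu\le\hRW$, and also $\dim\mu\le2$. So it suffices to assume that $\dim\mu<2$ and to show that $\hRW\le2\chi\dim\mu$.

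Let $c$ be as in Definition \ref{def:dioph}, and choose $M>0$ with $2e^{-M}<c$. For infinitely many $n$, distinct values of $\gamma_{n}$ are then more than $2e^{-Mn}$ apart, so that $[\gamma_{n}]_{e^{-Mn}}$ determines $\gamma_{n}$. Given $\epsilon>0$, take $k$ from Theorem \ref{thm:recovery}. By that theorem and Proposition \ref{prop:info}, as $n\to\infty$ through these values,
\begin{align*}
H(\gamma_{n})&=I(\gamma_{n};\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k})+H(\gamma_{n}\mid\gamma_{n}Y_{1},\dots,\gamma_{n}Y_{k})\\
&\le2\chi n\dim\mu+o(n)+\epsilon n.
\end{align*}
Hence $\hRW\le2\chi\dim\mu+\epsilon$. Letting $\epsilon\downarrow0$ proves the theorem.
\end{proof}

\end{document}
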